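\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\bas}{\mathrm{bas}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\sco}{\mathrm{sc}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\numberwithin{equation}{section}

\begin{document}

\begin{center}{\large\sc Rigid cocycles with non-central Newton point}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
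\end{center}

\begin{abstract}
We classify all cohomology classes of Kaletha's rigid gerbe of a $p$-adic field with values in an arbitrary affine algebraic group. This extends the Tate--Nakayama isomorphism for rigid inner forms, which treats connected reductive groups and cocycles that are central on the band. The classes fall into finitely many families, each of which is an explicit subset of a Tate--Nakayama group modulo a finite group. For the classes that come from tori we give a closed formula in terms of the root datum, and we determine the split groups that have other classes. We also treat real groups, and reductive groups over local function fields.
\end{abstract}

\section{Introduction}

The aim of this paper is to determine the cohomology of the rigid gerbe of a local field $F$ with values in an affine algebraic group $G$, with no restriction on the cocycles. Assume at first that $F$ is $p$-adic, with absolute Galois group $\Gamma$. In \cite{Kal16} Kaletha attaches to $F$ an extension $W$ of $\Gamma$ by a commutative profinite group $u$. The restriction to $u$ of a cocycle $W\to G(\bar F)$ is called its Newton point. When $G$ is connected and reductive, the cocycles with central Newton point are called basic. They are the rigid inner twists of $G$, and the main cohomological theorem of \cite{Kal16} is a bijection
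\begin{equation}\label{eq:kal}
H^1_\bas(W,G)\longrightarrow\bar Y(G)
\end{equation}
onto an abelian group built from the root datum. This bijection links rigid inner twists to the dual group, and the formulation of the refined local Langlands conjecture rests on it.

The basic classes are only a part of the set $H^1(W,G)$ of all classes. For the gerbe of isocrystals the corresponding full set is $B(G)$. It was determined by Kottwitz \cite{Kot85,Kot97}: for quasi-split $G$ it is a disjoint union of sets of sufficiently regular basic classes of Levi subgroups. Less has been known for $W$. Dillery \cite{Dil23} extended \eqref{eq:kal} to local function fields, and Kang \cite{Kan26} extended it to other Galois gerbes and arbitrary central subgroups. In both cases the Newton point is central. The study of non-basic classes was begun by Dillery and Schwein \cite{DS24}. For $G$ connected and quasi-split they consider the classes that come from maximal tori, which they call regular. They partition these according to the centralizer of the Newton point and construct an injective Kottwitz map on them. They also exhibit a class for $\PGL_2$ whose Newton point has a Klein four-group as its image, and they exclude such classes from their theory. Bertoloni Meli and Dillery \cite{BMD26} classified the representations of the gerbe. This settles the case of $\mathrm{GL}_n$, where such classes do not occur.

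Here we classify all classes, for all affine algebraic groups. The unipotent radical plays no role, so let $G^\circ$ be reductive. Our main result, Theorem \ref{thm:main}, is a bijection
\begin{equation}\label{eq:main}
\coprod_{(D,\rho)}\bar Y(H_\rho)^\gen/\Pi_\rho\longrightarrow H^1(W,G).
\end{equation}
The union runs over the conjugacy classes of certain pairs that we call supports. Here $D\subset G$ is a diagonalizable subgroup that contains the center of its connected centralizer $H$, and $\rho$ is a cocycle with values in the finite group $N_G(D)/H$. The pair determines a quasi-split form $H_\rho$ of $H$ and a finite group $\Pi_\rho$, which acts on $\bar Y(H_\rho)$ by explicit affine maps. The superscript ``gen'' denotes one non-integrality condition for each Galois orbit of non-zero weights of $D$ in the Lie algebra of $G$. We prove that there are finitely many conjugacy classes of supports, and that there is no obstruction to lifting a support to a cocycle. For $G$ connected and quasi-split, the term of \eqref{eq:main} with $D=Z(G)$ is the source of the inverse of \eqref{eq:kal}.

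The bijection \eqref{eq:main} depends on the choice of one lift of each support. If $G$ is connected and the Newton point lies in a torus, we call the class toral. In that case we make all choices explicit and obtain in Theorem \ref{thm:toral} a parameterization by the root datum and the $a$-data of Langlands and Shelstad. For quasi-split $G$ the toral classes are the regular classes of \cite{DS24}. We also obtain a criterion for a subgroup to be the connected centralizer of a Newton point.

One would like a formula of this kind for every class, with invariants taken from lattices with Galois action, as for $B(G)$. This is too much to ask. For $\PGL_2$ over a $2$-adic field, each non-toral Newton point belongs to exactly $4^{[F:\Q_2]}$ classes, although the Galois action on its image always factors through $S_3$. Thus the Galois cohomology of finite groups, which enters \eqref{eq:main} through $\rho$, cannot be avoided. Nor are non-toral classes rare. By Theorem \ref{thm:nontoral}, a split group has them unless its derived group is a product of groups $\SL_n$ and $\Sp_{2n}$.

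The bijection \eqref{eq:kal} is an ingredient of our proof, and we do not reprove it. We make no claim about the Langlands correspondence itself. The shape of \eqref{eq:main} is modeled on Kottwitz's theorem, and for regular classes the passage to the centralizer of the Newton point is due to \cite{DS24}. The use of a pinning to reduce a lifting problem to the center is familiar from non-abelian $H^2$, see \cite{Bor93}. The additional points are the notion of a support, which does not require the Newton point to be toral or rational, and a projectivity property of $W$ that lets us lift every support.

The paper is arranged as follows. Section \ref{sec:coh} recalls the results of \cite{Kal16} that we need and proves the projectivity of $W$. Section \ref{sec:class} establishes \eqref{eq:main} and the formula for toral classes. It then extends both to local function fields, and gives the classification over $\R$, which is a consequence of classical facts about compact groups. Section \ref{sec:app} contains the applications and the example of $\PGL_2$.

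\tableofcontents

\section{Some notation}

Except in Sections \ref{sec:charp} and \ref{sec:real}, $F$ is a finite extension of $\Q_p$, with algebraic closure $\bar F$ and Galois group $\Gamma$. We identify an algebraic group with the discrete group of its $\bar F$-points. Subgroups are not assumed to be defined over $F$ unless we say so. The symbols $G^\circ$, $Z(G)$, $Z_G$, $N_G$, $G_\der$, $G_\sco$ and $\mf g$ have their usual meaning. For a diagonalizable group $D$ we put $D^\vee=\Hom(X^*(D),\Q/\Z)$.

Let $1\to u\to W\to\Gamma\to1$ be the extension of \cite[\S3.2]{Kal16}, and let $\xi\in H^2(F,u)$ be its class. If $E$ is a topological group with a homomorphism to $\Gamma$, a \emph{morphism} $W\to E$ is a continuous homomorphism compatible with the maps to $\Gamma$.

For an affine algebraic $F$-group $G$ put $G^+=G\rtimes\Gamma$. This group acts on $G$ by semilinear automorphisms. Continuous cocycles $W\to G$ are the same as morphisms $z:W\to G^+$, and $H^1(W,G)$ is the set of $G$-conjugacy classes of morphisms. The \emph{Newton point} of $z$ is $f_z=z|_u$. Its image is a finite commutative subgroup of $G$, so $f_z$ is algebraic. For $G$ connected and reductive, $z$ is \emph{basic} if $z(u)\subset Z(G)$, and \emph{toral} if $z(u)$ lies in a torus of $G$. The set $H^1_\bas(W,G)$ of basic classes is denoted by $H^1(u\to W,G)$ in \cite{Kal16}.

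Suppose that a closed subgroup $H\subset G$ is normalized by $z(W)$ and centralized by $z(u)$. Then $z$ defines an $F$-structure on $H$, which we denote by $H_z$. The morphisms congruent to $z$ modulo $H$ are the products $xz$ with $x\in Z^1(W,H_z)$. Conjugating $xz$ by $H$ amounts to changing $x$ within its class.

\section{The cohomology set $H^1(W,G)$}\label{sec:coh}

\subsection{Review of the basic classes}

The character group of $u$ is the module of locally constant functions $\Gamma\to\Q/\Z$, with $\Gamma$ acting by left translation \cite[\S3.1]{Kal16}, \cite[\S2.1]{DS24}. In particular $u$ is generated by one element as a topological $\Gamma$-module. For an $F$-group $D$ of multiplicative type and $f\in\Hom_F(u,D)$, define $\nu_f\in D^\vee$ by evaluating the function $\chi\circ f$ at $1\in\Gamma$, for $\chi\in X^*(D)$.

\begin{fct}\label{fct:u}
\begin{enumerate}
\item The map $f\mapsto\nu_f$ is an isomorphism $\Hom_F(u,D)\to D^\vee$. The character $\chi\circ f$ is trivial if and only if $\nu_f$ vanishes on the $\Gamma$-orbit of $\chi$.
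\item The sequence
\[0\to H^1(F,D)\to H^1(W,D)\to\Hom_F(u,D)\to H^2(F,D)\to0\]
is exact, the map to $H^2(F,D)$ being $f\mapsto f(\xi)$. This map is bijective when $D$ is finite and split.
\end{enumerate}
\end{fct}

The first part is Frobenius reciprocity. The second is \cite[Prop.~3.2, (3.5), Lemma~3.3]{Kal16}, together with the fact that every class in $H^2(F,D)$ comes from a finite subgroup of $D$.

Now let $H$ be a connected reductive $F$-group with a maximal $F$-torus $T$. Put $Y=X_*(T)$ and $Y_\Q=Y\otimes\Q$. Let $Q^\vee$ be the coroot lattice, let $IY$ be the span of the elements $\sigma y-y$ with $\sigma\in\Gamma$ and $y\in Y$, and let $Y_H\subset Y_\Q$ be the subgroup on which all roots are integral. Then $Y_H/Y=Z(H)^\vee$. Define
\[\bar Y(H)=\big[\,Y_H/(Q^\vee+IY)\,\big]_\tor.\]
This group depends only on the based root datum with its $\Gamma$-action, so it is the same for all inner twists of $H$. It is the union of the groups $\bar Y_{+,\tor}(Z\to H)$ of \cite{Kal16} over the finite central $F$-subgroups $Z$. By \cite[Prop.~5.3]{Kal16} it is also the group of continuous characters of $\varprojlim_Z\pi_0(Z(\widehat{H/Z})^+)$.

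\begin{fct}[{\cite[Cor.~3.7, Thms.~4.8 and 4.11]{Kal16}}]\label{fct:tn}
There are bijections $\kappa_H:H^1_\bas(W,H)\to\bar Y(H)$, compatible with $F$-isomorphisms and with inclusions of maximal $F$-tori, that have the following properties.
\begin{enumerate}
\item For a torus $T$, the map $\kappa_T$ is additive and extends the Tate--Nakayama isomorphism $H^1(F,T)\to Y_{\Gamma,\tor}$.
\item The Newton point of a basic cocycle $x$ corresponds to the image of $\kappa_H(x)$ in $Y_H/Y=Z(H)^\vee$.
\item If $T\subset H$ is an elliptic maximal torus, every basic class comes from $T$.
\end{enumerate}
\end{fct}

\subsection{Basic properties}

\begin{lem}\label{lem:twist}
Let $y$ be a basic cocycle of $H$ and $x$ a basic cocycle of $H_y$. Then $\kappa_H(xy)=\kappa_{H_y}(x)+\kappa_H(y)$.
\end{lem}
\begin{proof}
Conjugating $y$ and $xy$ by the same element of $H$ changes none of the three terms. We may therefore assume that $y$ takes values in an elliptic maximal torus $T$. This torus is also an elliptic maximal torus of $H_y$. After changing $x$ within its class we may assume that $x$ takes values in $T$ as well. The formula is now the additivity of $\kappa_T$.
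\end{proof}

\begin{lem}\label{lem:red}
\begin{enumerate}
\item If $U$ is the unipotent radical of $G$, then the map $H^1(W,G)\to H^1(W,G/U)$ is bijective.
\item If $G$ is connected and reductive and $G'$ is an inner form of $G$, there is a bijection $H^1(W,G')\to H^1(W,G)$ that multiplies all Newton points by a fixed central homomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
For the first part, induction along the derived series lets us replace $U$ by a commutative unipotent normal $F$-subgroup. A morphism $W\to(G/U)^+$ makes $U$ a uniquely divisible discrete $W$-module. Hence $H^2(W,U)=H^1(W,U)=0$, and the morphism has a lift to $G^+$ that is unique up to $U$-conjugacy.

For the second part, we have $G'\cong G_y$ for some basic $y$ by \cite[Cor.~3.8]{Kal16}. The bijection is $x\mapsto xy$.
\end{proof}

\subsection{A projectivity property of $W$}

Let $D$ be an $F$-group of multiplicative type. By a gerbe banded by $D$ we mean an extension $1\to D\to E\to\Gamma\to1$ of topological groups that has a continuous set-theoretic section and induces the given action on $D$.

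\begin{pro}\label{pro:proj}
Let $E$ be a gerbe banded by $D$, and let $Z\subset D$ be a closed $F$-subgroup. Every morphism $W\to E/Z$ lifts to a morphism $W\to E$.
\end{pro}
\begin{proof}
By Fact \ref{fct:u}, the class of $E$ equals $f(\xi)$ for some $f\in\Hom_F(u,D)$. Thus $E$ is a push-out of $W$, and there exists a morphism $z_1:W\to E$. (This first step is also in \cite[\S2]{Kan26}.) Put $\bar D=D/Z$. Any morphism $W\to E/Z$ differs from the image of $z_1$ by a cocycle $\bar x\in Z^1(W,\bar D)$. It is therefore enough to show that $H^1(W,D)\to H^1(W,\bar D)$ is surjective.

Let $\bar x$ be given. The map $D^\vee\to\bar D^\vee$ is surjective because $\Q/\Z$ is divisible. So the Newton point of $\bar x$ lifts to some $f\in\Hom_F(u,D)$. The class $f(\xi)$ dies in $H^2(F,\bar D)$, hence comes from $H^2(F,Z)$. By Fact \ref{fct:u} for $Z$ we can change $f$ by an element of $\Hom_F(u,Z)$ so that $f(\xi)=0$. Then $f$ is the Newton point of a class in $H^1(W,D)$. Subtracting the image of this class, we may assume $\bar x\in Z^1(F,\bar D)$.

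The preimage in $D\rtimes\Gamma$ of the graph of $\bar x$ is a gerbe banded by $Z$. By the first step it receives a morphism from $W$, and such a morphism is a lift of $\bar x$.
\end{proof}

\section{The classification}\label{sec:class}

\subsection{Definition of supports}\label{sec:supp}

In view of Lemma \ref{lem:red} we assume that $G^\circ$ is reductive. Let $D\subset G$ be a diagonalizable subgroup and put $H=Z_G(D)^\circ$. This group is reductive, has Lie algebra $\mf g^D$, and equals $N_G(D)^\circ$. We call $D$ \emph{saturated} if $Z(H)\subset D$. In that case $D\cap H=Z(H)$. Put
\[\Pi=N_G(D)/H,\qquad\Pi^+=N_{G^+}(D)/H,\qquad\bar D=D/Z(H).\]
The group $\Pi^+$ is an extension of an open subgroup of $\Gamma$ by the finite group $\Pi$, and $\bar D\subset\Pi$ is normal in $\Pi^+$.

A \emph{support} is a pair $(D,\rho)$, where $D$ is saturated and $\rho:W\to\Pi^+$ is a morphism with $\rho(u)=\bar D$. The group $G$ acts on supports by conjugation. Let $\Pi_\rho$ be the centralizer of $\rho(W)$ in $\Pi$. A \emph{lift} of $(D,\rho)$ is a morphism $z:W\to N_{G^+}(D)$ that lifts $\rho$ and satisfies $z(u)\subset D$.

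Fix a pinning of $H$, and let $K^+$ be its stabilizer in $N_{G^+}(D)$. This is an open subgroup of $G^+$ containing $D$. Since $H/Z(H)$ acts simply transitively on pinnings, we have $K^+/Z(H)=\Pi^+$. The actions of $K^+$ on $D$ and on $H$ factor through $\Pi^+/\bar D$. A support therefore defines $F$-structures $D_\rho$ and $H_\rho$ on these groups, and $H_\rho$ is quasi-split. The Newton point of a lift $z$ is an $F$-homomorphism $u\to D_\rho$. We write $\nu_z$ for the corresponding element of $D^\vee$.

The set $R\subset X^*(D_\rho)$ of non-zero weights of $D$ in $\mf g$ is $\Gamma$-stable. We call $\nu\in D^\vee$ \emph{generic} if it does not vanish identically on any $\Gamma$-orbit in $R$.

Given a morphism $z:W\to G^+$, put
\[H=Z_G(z(u))^\circ,\qquad D=Z(H)\cdot z(u).\]
The group $D$ is commutative and consists of semisimple elements, and $Z_G(D)^\circ=H$. So $D$ is saturated. Since $u$ is normal in $W$, the group $z(W)$ normalizes $z(u)$, hence also $H$ and $D$. Let $\rho$ be the reduction of $z$ modulo $H$. We call $(D,\rho)$ \emph{the support of $z$}. It is compatible with conjugation by $G$.

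\begin{lem}\label{lem:gen}
The morphisms with support $(D,\rho)$ are exactly the lifts $z$ of $(D,\rho)$ for which $\nu_z$ is generic.
\end{lem}
\begin{proof}
Every morphism is a lift of its own support. Let $z$ be a lift of $(D,\rho)$. Then $Z(H)z(u)=D$, so $z$ has support $(D,\rho)$ if and only if the inclusion $H\subset Z_G(z(u))^\circ$ is an equality. On Lie algebras this says that $\alpha\circ f_z\neq1$ for all $\alpha\in R$. Now apply Fact \ref{fct:u}(1).
\end{proof}

\begin{lem}\label{lem:lift}
Every support has a lift with values in $K^+$.
\end{lem}
\begin{proof}
The preimage $E$ of $\rho(W)$ in $K^+$ is an open subgroup of $G^+$ that surjects onto $\Gamma$ with kernel $D$. It is thus a gerbe banded by $D_\rho$, and $\rho$ is a morphism $W\to E/Z(H)$. Apply Proposition \ref{pro:proj}.
\end{proof}

\begin{lem}\label{lem:fin}
There are finitely many $G$-conjugacy classes of supports.
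\end{lem}
\begin{proof}
We first show that the groups $C=Z_G(D)$, with $D$ diagonalizable, fall into finitely many conjugacy classes. For this we may identify $\bar F$ with $\C$. Choose a maximal compact subgroup $L\subset G$ and a faithful representation of $G$ on which $L$ acts unitarily. After conjugation, the maximal compact subgroup $D_c$ of $D$ lies in $L$. It is Zariski dense in $D$, and the polar decomposition shows that $C$ is the Zariski closure of $Z_L(D_c)$. The latter group is the stabilizer in $L$ of the ordered decomposition of the representation into weight spaces. Ordered orthogonal decompositions form a compact manifold. A compact Lie group acting smoothly on a compact manifold has finitely many conjugacy classes of stabilizers \cite[I.5.11]{tD87}, and the claim follows.

If $D$ is saturated, then $Z(C)^\circ\subset Z(H)\subset D\subset Z(C)$. So each $C$ comes from finitely many saturated $D$.

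Finally, $\Gamma$ is topologically finitely generated \cite[Thm.~7.4.1]{NSW08} and $u$ is a cyclic $\Gamma$-module, so $W$ is topologically finitely generated. For fixed $D$, a morphism $W\to\Pi^+$ has at most $|\Pi|$ possible values on each generator.
\end{proof}

The gerbe $W$ can be removed from the description of supports. A support induces a continuous splitting $\bar\rho:\Gamma\to\Pi^+/\bar D$. Any such splitting pulls $\Pi^+$ back to an extension of $\Gamma$ by $\bar D$, with a class $e(\bar\rho)\in H^2(F,\bar D)$. The standard description of morphisms between group extensions, together with Fact \ref{fct:u}(1), gives the following.

\begin{fct}\label{fct:gal}
Fix $\bar\rho$ and $\bar f\in\Hom_F(u,\bar D)$. Supports $(D,\rho)$ above $\bar\rho$ with $\rho|_u=\bar f$ exist if and only if $\bar f(\xi)=e(\bar\rho)$ and $\nu_{\bar f}$ vanishes on no non-zero $\Gamma$-submodule of $X^*(\bar D)$. They then form a principal homogeneous space under $Z^1(F,\bar D)$.
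\end{fct}

\subsection{Construction of the bijection}

For each support fix a lift $z_\rho$ with values in $K^+$, so that $H_{z_\rho}=H_\rho$. For $\lambda\in\bar Y(H_\rho)$ choose a basic cocycle $x_\lambda$ of $H_\rho$ with $\kappa_{H_\rho}(x_\lambda)=\lambda$. Let $\bar\lambda$ be the image of $\lambda$ in $Z(H)^\vee\subset D^\vee$, and put
\[\bar Y(H_\rho)^\gen=\{\lambda\in\bar Y(H_\rho)\mid\nu_{z_\rho}+\bar\lambda\text{ is generic}\}.\]

Let $\omega\in\Pi_\rho$, and choose a preimage $k\in K^+\cap G$. The morphisms $kz_\rho k^{-1}$ and $z_\rho$ both take values in $K^+$ and lift $\rho$. Hence $kz_\rho k^{-1}=t_\omega z_\rho$ with $t_\omega\in Z^1(W,Z(H_\rho))$. The class of $t_\omega$ does not depend on $k$. It follows also that $\Ad(k)$ is an $F$-automorphism of $H_\rho$. We write $\lambda\mapsto\omega\lambda$ for the automorphism of $\bar Y(H_\rho)$ that it induces, and define
\begin{equation}\label{eq:act}
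\omega*\lambda=\omega\lambda+\kappa_{H_\rho}(t_\omega).
\end{equation}

\begin{thm}\label{thm:main}
Let $G$ be an affine algebraic $F$-group with $G^\circ$ reductive. Formula \eqref{eq:act} defines an action of $\Pi_\rho$ that preserves $\bar Y(H_\rho)^\gen$. The maps $\lambda\mapsto x_\lambda z_\rho$ induce a bijection
\[\coprod_{(D,\rho)}\bar Y(H_\rho)^\gen/\Pi_\rho\longrightarrow H^1(W,G),\]
where $(D,\rho)$ runs over representatives of the finitely many conjugacy classes of supports.

Let $z=x_\lambda z_\rho$ with $\lambda\in\bar Y(H_\rho)^\gen$, and let $J=Z_G(z(u))_z$. Then $\nu_z=\nu_{z_\rho}+\bar\lambda$, the group $J^\circ$ is the twist of $H_\rho$ by $x_\lambda$, and $J(F)/J^\circ(F)$ is the stabilizer of $\lambda$ in $\Pi_\rho$.
\end{thm}
\begin{proof}
The stabilizer of $(D,\rho)$ in $G$ is the preimage of $\Pi_\rho$ in $N_G(D)$. By Lemma \ref{lem:gen}, the classes whose support is conjugate to $(D,\rho)$ are the orbits of this stabilizer on the set of lifts $z$ with $\nu_z$ generic. We divide first by $H$ and then by $\Pi_\rho$.

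The morphisms $W\to N_{G^+}(D)$ above $\rho$ are the products $xz_\rho$ with $x\in Z^1(W,H_\rho)$. Such a product is a lift if and only if $x(u)\subset D\cap H=Z(H)$, that is, if and only if $x$ is basic. By Fact \ref{fct:tn}, the map $xz_\rho\mapsto\kappa_{H_\rho}(x)$ identifies the $H$-conjugacy classes of lifts with $\bar Y(H_\rho)$. The Newton point of $x_\lambda z_\rho$ is the product of those of $x_\lambda$ and $z_\rho$, so it corresponds to $\nu_{z_\rho}+\bar\lambda$. The lifts with generic Newton point therefore correspond to $\bar Y(H_\rho)^\gen$.

The group $\Pi_\rho$ acts by conjugation on the $H$-conjugacy classes of lifts, and this action preserves supports. With $k$ as above we have
\[k(x_\lambda z_\rho)k^{-1}=\Ad(k)(x_\lambda)\cdot t_\omega\cdot z_\rho.\]
Twisting by the central cocycle $t_\omega$ does not change $H_\rho$. So Lemma \ref{lem:twist} shows that the right side corresponds to $\omega*\lambda$. This proves the statements about the action and the bijection. The index set is finite by Lemma \ref{lem:fin}.

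It remains to describe $J$. We have $J^\circ=H_z$, which is the twist of $H_\rho$ by $x_\lambda$. The group $J(F)$ is the centralizer of $z(W)$ in $G$. It fixes the support, so it maps to $\Pi_\rho$, and the kernel is $J^\circ(F)$. The image consists of the elements that fix the $H$-conjugacy class of $z$.
\end{proof}

\subsection{The toral classes}

Let $G$ be connected and reductive. By Lemma \ref{lem:red} we lose nothing by assuming that $G$ is quasi-split. Fix an $F$-pinning with torus $T$, root system $\Phi$ and Weyl group $\Omega$, and put $Y=X_*(T)$. The group $\Omega\rtimes\Gamma$ acts on $\Phi$, on $Y$, and through $\Gamma$ on $\bar F$. It therefore acts on the set of families $a=(a_\alpha)_{\alpha\in\Phi}$ in $\bar F^\times$ with $a_{-\alpha}=-a_\alpha$, by $(\theta a)_{\theta\alpha}=\theta(a_\alpha)$.

Let $\rho:\Gamma\to\Omega\rtimes\Gamma$ be a continuous splitting. A family $a$ fixed by $\rho(\Gamma)$ is called a set of $a$-data for $\rho$. Such families exist \cite[\S2.2]{LS87}. Any other one has the form $ab$, where $b$ is fixed by $\rho(\Gamma)$ and $b_{-\alpha}=b_\alpha$.

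Let $I_\rho Y$ be the span of the elements $\rho(\sigma)y-y$. A $\rho(\Gamma)$-orbit of roots is symmetric if it is stable under negation. For $\alpha$ in such an orbit, let $F_\alpha/F_{\pm\alpha}$ be the quadratic extension defined by the stabilizers of $\alpha$ and $\{\pm\alpha\}$. Put
\[\epsilon(b)=\sum\alpha^\vee\ \in\ Y/I_\rho Y,\]
where $\alpha$ runs over representatives of those symmetric orbits for which $b_\alpha\in F_{\pm\alpha}^\times$ is not a norm from $F_\alpha$. This element is killed by $2$.

Consider the tuples $(\Delta,\rho,a,\lambda)$ in which
\begin{itemize}
\item $\Delta$ is a base of a root subsystem $\Psi\subset\Phi$;
\item $\rho:\Gamma\to\Omega\rtimes\Gamma$ is a continuous splitting that preserves $\Delta$;
\item $a$ is a set of $a$-data for $\rho$;
\item $\lambda$ is a torsion element of $Y_\Q/(\Z\Delta^\vee+I_\rho Y)$ such that
\begin{equation}\label{eq:psi}
\Psi=\{\alpha\in\Phi\mid\langle\rho(\sigma)\alpha,\lambda\rangle\in\Z\text{ for all }\sigma\in\Gamma\}.
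\end{equation}
\end{itemize}
Let $\mc Y(G)$ be the quotient of the set of these tuples by the relations
\begin{align}
(\Delta,\rho,a,\lambda)&\sim(\mu\Delta,\mu\rho\mu^{-1},\mu a,\mu\lambda)\qquad(\mu\in\Omega),\label{eq:r1}\\
(\Delta,\rho,ab,\lambda)&\sim(\Delta,\rho,a,\lambda+\epsilon(b)).\label{eq:r2}
\end{align}

To attach a cocycle to a tuple we use the construction of \cite[\S\S2.1--2.3]{LS87}. Let $n:\Omega\rtimes\Gamma\to N_{G^+}(T)$ be the Tits section given by the pinning. Put
\[m(\theta,a)=\prod_{\alpha>0,\ \theta^{-1}\alpha<0}\alpha^\vee\big((\theta a)_\alpha\big)\cdot n(\theta),\qquad m_{\rho,a}(\sigma)=m(\rho(\sigma),a).\]
The next lemma is a form of the calculations in loc.~cit. We include the proof.

\begin{lem}\label{lem:ls}
\begin{enumerate}
\item The map $m_{\rho,a}:\Gamma\to G^+$ is a homomorphism. For $\mu\in\Omega$, conjugation by $m(\mu,a)$ carries $m_{\rho,a}$ to $m_{\mu\rho\mu^{-1},\mu a}$.
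\item We have $m_{\rho,ab}=t\cdot m_{\rho,a}$, where $t$ is a Galois cocycle in the twist $T_\rho$ of $T$ by $\rho$ with $\kappa_{T_\rho}(t)=\epsilon(b)$.
\end{enumerate}
\end{lem}
\begin{proof}
We claim that for any family $a$ and any $\theta_1,\theta_2$,
\begin{equation}\label{eq:coc}
m(\theta_1,\theta_2a)\,m(\theta_2,a)=m(\theta_1\theta_2,a).
\end{equation}
Sort the roots $\alpha$ by the signs of $(\alpha,\theta_1^{-1}\alpha,(\theta_1\theta_2)^{-1}\alpha)$, and put $c=\theta_1\theta_2a$. By \cite[Lemma~2.1.A]{LS87}, the element $n(\theta_1)n(\theta_2)n(\theta_1\theta_2)^{-1}$ is the product of $\alpha^\vee(-1)$ over the roots of type $(+,-,+)$. On the left side of \eqref{eq:coc}, the factors $\alpha^\vee(c_\alpha)$ occur for the types $(+,-,\pm)$ and $(\pm,+,-)$. The types $(+,\pm,-)$ give the factors on the right side. The remaining types $(+,-,+)$ and $(-,+,-)$ are exchanged by negation. Each such pair contributes $\alpha^\vee(c_\alpha/c_{-\alpha})=\alpha^\vee(-1)$, and these contributions cancel the previous ones. This proves \eqref{eq:coc}.

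It follows at once that $m_{\rho,a}$ is a homomorphism. If $\theta a=a$, then \eqref{eq:coc} shows that both $m(\mu,a)m(\theta,a)$ and $m(\mu\theta\mu^{-1},\mu a)m(\mu,a)$ equal $m(\mu\theta,a)$. This gives the first part.

For the second part, let $\Gamma$ act on $\Phi$ through $\rho$. Consider the induced tori with cocharacter lattices $\Z[\Phi]$ and $\Z[\Phi/\pm1]$, and let $U$ be the kernel of the natural map between them. The elements $e_\alpha=[\alpha]-[-\alpha]$ with $\alpha>0$ form a basis of $X_*(U)$, and $e_\alpha\mapsto\alpha^\vee$ defines an $F$-homomorphism $U\to T_\rho$.

The family $b$ is an $F$-point of the second induced torus. Using its lift $\prod_{\alpha>0}[\alpha](b_\alpha)$, we see that its coboundary in $H^1(F,U)$ is represented, up to inversion, by
\[\sigma\mapsto\prod_{\alpha>0,\ \rho(\sigma)^{-1}\alpha<0}e_\alpha(b_\alpha).\]
This cocycle maps to $t$. The torus $U$ is a product over the orbits of $\Gamma\times\{\pm1\}$ in $\Phi$. For the factor belonging to a symmetric orbit, the coboundary identifies $H^1$ with $F_{\pm\alpha}^\times/NF_\alpha^\times$, and the coinvariants of the cocharacter lattice have order $2$ and are generated by $e_\alpha$. The other factors are induced tori. The functoriality of the Tate--Nakayama isomorphism now gives $\kappa_{T_\rho}(t)=\epsilon(b)$.
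\end{proof}

Given a tuple, put $D=\bigcap_{\alpha\in\Psi}\ker\alpha$. Condition \eqref{eq:psi} forces $\Psi=\Phi\cap\Z\Psi$. Hence $\Psi$ is the root system of $H=Z_G(D)^\circ$, and $D=Z(H)$ is saturated. The morphism $m_{\rho,a}$ defines an $F$-structure $H_{\rho,a}$ on $H$, and $\lambda$ lies in $\bar Y(H_{\rho,a})$. Let $x_\lambda$ be a basic cocycle of $H_{\rho,a}$ with invariant $\lambda$.

\begin{thm}\label{thm:toral}
The map $(\Delta,\rho,a,\lambda)\mapsto x_\lambda m_{\rho,a}$ induces a bijection from $\mc Y(G)$ onto the set of toral classes in $H^1(W,G)$.
\end{thm}
\begin{proof}
Let $z$ have support $(D,\rho)$. Since $Z_G(T)=T$, the morphism $z$ is toral if and only if $H$ contains a maximal torus of $G$. In that case $D=Z(H)$, so $\rho$ factors through $\Gamma$.

By Lemma \ref{lem:gen}, the toral classes are the $G$-orbits of triples $(D,\rho,\ell)$. Here $H$ has maximal rank and $\ell$ is an $H$-conjugacy class of lifts with generic Newton point. The group $H$ fixes such a triple and acts transitively on its own Borel pairs. We may therefore add a Borel pair of $H$ to the triple, and move its torus to $T$. The Borel subgroup then gives a base $\Delta$ of the root system $\Psi$ of $H$, and $\Pi^+$ is identified with the stabilizer of $\Delta$ in $\Omega\rtimes\Gamma$. Thus the toral classes are the $\Omega$-orbits of triples $(\Delta,\rho,\ell)$.

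Fix $\Delta$ and $\rho$, and choose $a$. Then $m_{\rho,a}$ is a lift with trivial Newton point. As in the proof of Theorem \ref{thm:main}, the map $\lambda\mapsto x_\lambda m_{\rho,a}$ identifies $\bar Y(H_{\rho,a})$ with the set of $H$-conjugacy classes of lifts. A torsion element $\lambda$ of $Y_\Q/(\Z\Delta^\vee+I_\rho Y)$ belongs to $\bar Y(H_{\rho,a})$ if and only if $\Psi$ is contained in the right side of \eqref{eq:psi}. The set $R$ consists of the restrictions to $D$ of the roots outside $\Psi$, so genericity is the opposite inclusion.

If $a$ is replaced by $ab$, then Lemmas \ref{lem:twist} and \ref{lem:ls}(2) show that the parameter of a fixed $\ell$ changes according to \eqref{eq:r2}. Finally, let $\mu\in\Omega$ act through its representative $m(\mu,a)$. By Lemma \ref{lem:ls}(1), this element carries $m_{\rho,a}$ to $m_{\mu\rho\mu^{-1},\mu a}$. It therefore induces an $F$-isomorphism between the corresponding groups $H$, which acts on $Y$ by $\mu$. Hence $\mu$ acts according to \eqref{eq:r1}.
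\end{proof}

The cocycle $m_{\rho,a}$ comes from $G_\sco$, so it is trivial in $H^1(F,G)$ by Kneser's theorem \cite{Kne65}. After conjugation, $H_{\rho,a}$ thus becomes an $F$-subgroup of $G$, and Fact \ref{fct:tn}(3) shows that every toral class comes from a maximal $F$-torus of $G$. So the toral classes are the regular classes of \cite{DS24}.

\subsection{Local function fields}\label{sec:charp}

In this section $F$ is a local field of positive characteristic, $F^s$ is a separable closure, and $\Gamma=\mathrm{Gal}(F^s/F)$. The group $u$ is no longer smooth. The role of $W$ is played by the $u$-gerbe $\mc E$ of \cite{Dil23}, and $H^1(\mc E,G)$ is the set of isomorphism classes of $G$-torsors on $\mc E$. The character group of $u$ is as before. Facts \ref{fct:u} and \ref{fct:tn} hold with $\mc E$ in place of $W$ and with flat cohomology \cite[\S\S2--5]{Dil23}, and Lemma \ref{lem:twist} follows from them.

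Proposition \ref{pro:proj} takes the following form. Let $\mc G$ be a gerbe banded by a group $D$ of multiplicative type, and let $\bar{\mc G}$ be its push-out to $D/Z$. Then every morphism $\mc E\to\bar{\mc G}$ lifts, up to isomorphism, to $\mc G$. Indeed, by Fact \ref{fct:u} the isomorphism classes of morphisms from $\mc E$ to $\mc G$ and to $\bar{\mc G}$ form non-empty torsors under $H^1(\mc E,D)$ and $H^1(\mc E,D/Z)$. The map between these two groups is surjective by the argument given above. In its last step one uses the $Z$-gerbe of liftings of the $D/Z$-torsor $\bar x$.

Let $G$ be a smooth affine $F$-group with $G^\circ$ reductive. The centralizer and the normalizer of a subgroup scheme $D$ of multiplicative type are smooth. Their common identity component $H$ is reductive and has Lie algebra $\mf g^D$. The scheme of such subgroups is smooth, and $G$ has open orbits on it, so each geometric conjugacy class contains a member defined over $F^s$. For these facts see \cite[Exp.~XI, \S\S4--5]{SGA3} and \cite[A.8.10, A.8.12]{CGP15}. We define saturated subgroups of $G_{F^s}$ as before, using scheme-theoretic centers.

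Let $D$ be saturated, with $\Gamma$-stable conjugacy class. We replace the groups $N_{G^+}(D)$, $K^+$ and $\Pi^+$ by three gerbes over $F$.
\begin{itemize}
\item The gerbe $\mc N$ classifies pairs $(P,D')$, where $P$ is a $G$-torsor and $D'\subset\mathrm{Aut}(P)$ is locally conjugate to $D$.
\item The gerbe $\mc K$ classifies such pairs together with a pinning of the connected centralizer of $D'$.
\item The finite \'etale gerbe $\mc P$ is obtained from $\mc N$ by dividing the automorphism groups by their identity components.
\end{itemize}
A support now consists of the conjugacy class of $D$ and a morphism $\rho:\mc E\to\mc P$ that maps $u$ onto $\bar D$. We put $\Pi_\rho=\mathrm{Aut}(\rho)$. A lift is a morphism $\mc E\to\mc N$ that maps $u$ into $D'$, together with an isomorphism between $\rho$ and the induced morphism to $\mc P$.

\begin{thm}\label{thm:charp}
With these definitions every support has a lift that factors through $\mc K$, and Theorem \ref{thm:main} holds for $H^1(\mc E,G)$, apart from the finiteness of the index set. Theorem \ref{thm:toral} holds with $F^s$ in place of $\bar F$.
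\end{thm}
\begin{proof}
A $G$-torsor $P$ on $\mc E$ comes with a homomorphism $f:u\to\mathrm{Aut}(P)$. The band acts trivially on the centralizer of $f$, which therefore descends to a smooth $F$-group $J$. The subgroup $D'=Z(J^\circ)f(u)$ is of multiplicative type and saturated. The pair $(P,D')$ is a morphism $\mc E\to\mc N$ for a unique conjugacy class of saturated subgroups. Its composition with $\mc N\to\mc P$ is the support of $P$. The Lie algebra argument of Lemma \ref{lem:gen} applies, because the centralizers are smooth. Thus the classes with support isomorphic to $\rho$ are the $\Pi_\rho$-orbits of isomorphism classes of lifts with generic Newton point.

Given a support, factor $\rho$ as $\mc E\to\mc P'\to\mc P$, where $\mc P'$ is banded by $\bar D$. The morphism $\mc K\to\mc P$ is a gerbe banded by $Z(H)$. Hence $\mc K\times_{\mc P}\mc P'$ is a gerbe banded by a form $D_\rho$ of $D$, and its push-out to $\bar D$ is $\mc P'$. The projectivity of $\mc E$ now provides a lift $z_\rho$ that factors through $\mc K$.

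The gerbe $\mc N\times_{\mc P}\mc E$ over $\mc E$ has the section $z_\rho$, whose automorphism group is a pinned form $H_\rho$ of $H$. Its sections are therefore the twists $xz_\rho$ by $H_\rho$-torsors $x$ on $\mc E$. The lifts are the twists by basic torsors, so they are classified by $\bar Y(H_\rho)$, and Newton points add under twisting.

An element $\omega\in\Pi_\rho$ acts on lifts by changing the isomorphism with $\rho$. It acts in the same way on the sections of the $Z(H_\rho)$-gerbe $\mc K\times_{\mc P}\mc E$. So it sends $z_\rho$ to $t_\omega z_\rho$ for some $t_\omega\in H^1(\mc E,Z(H_\rho))$, and it sends $xz_\rho$ to $\omega(x)t_\omega z_\rho$. Lemma \ref{lem:twist} gives \eqref{eq:act}. Since $J(F)$ is the automorphism group of $P$, the description of $J$ follows as before.

For the toral classes, note that $m_{\rho,a}$ is a Galois cocycle with values in $N_G(T)(F^s)$, so it defines an $F$-point of $\mc N$. Lemma \ref{lem:ls} involves only the Tits section and the Galois cohomology of tori, and its proof is valid in every characteristic. The proof of Theorem \ref{thm:toral} uses only this lemma and the statements just established.
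\end{proof}

\subsection{Real groups}\label{sec:real}

Now let $F=\R$ and $\Gamma=\{1,\sigma\}$. Then $u\cong\hat\Z$ with trivial action, and $\xi$ is the non-zero element of $H^2(\Gamma,u)$ \cite[Thm.~3.1 and \S5.2]{Kal16}. Hence $W\cong\hat\Z$. After choosing a topological generator, $H^1(W,G)$ becomes the set of $G(\C)$-conjugacy classes of elements of finite order in $G(\C)\rtimes\sigma$. For connected reductive $G$, those with central square are the strong real forms of \cite{ABV92}. Descriptions of the following kind are known for these; see \cite{AT18,BT21}.

Let $G$ be any affine algebraic $\R$-group. Choose a maximal compact subgroup $L^+$ of the Lie group $G(\C)\rtimes\Gamma$. Put $L=L^+\cap G(\C)$, and fix a pinning of $L^\circ$ with maximal torus $T$. Let $C$ be a connected component of $L^+\smallsetminus L$. The stabilizer of the pinning is a compact Lie group that meets $C$, so $C$ contains an element $c$ of finite order that preserves the pinning. Let $Y_c$ be the group of coinvariants of $c$ in $Y=\pi_1(T)$.

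Sending $t$ to $tc$ identifies $Y_c\otimes\R/\Z$ with the set of $T$-conjugacy classes in $Tc$. The finite group $\Omega_c=\{k\in L\mid kTck^{-1}=Tc\}/T$ acts on this set by affine maps.

\begin{pro}
There is a bijection
\[\coprod_C(Y_c\otimes\Q/\Z)/\Omega_c\longrightarrow H^1(W,G),\]
where $C$ runs over representatives of the $L$-conjugacy classes of components of $L^+\smallsetminus L$. If $G$ is connected, there is only one $C$, the group $\Omega_c$ is the centralizer of $c$ in the Weyl group, and its action is linear.
\end{pro}
\begin{proof}
Every element of finite order is conjugate under $G^\circ(\C)$ to an element of $L^+$. There is also a subset $M\subset G^\circ(\C)$, stable under conjugation by $L^+$, such that multiplication $M\times L^+\to G(\C)\rtimes\Gamma$ is bijective \cite[XV.3.1]{Hoc65}. The uniqueness of this decomposition shows that two elements of $L^+$ that are conjugate under $G(\C)$ are conjugate under $L$.

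Every element of $C$ is $L^\circ$-conjugate to an element of $Tc$ \cite[IV.4]{BtD85}. Let $S$ be the identity component of the centralizer of $c$ in $T$. It contains regular elements because $c$ preserves a chamber. Hence $Z_{L^\circ}(S)=T$, and $S$ is a maximal torus of $Z_L(y)$ for every $y\in Tc$. If two elements of $Tc$ are $L$-conjugate, they are therefore conjugate by an element that normalizes $S$. Such an element normalizes $T$ and $Tc$.

Let $N$ be the order of $c$. The map $t\mapsto(tc)^N$ induces an isogeny $Y_c\otimes\R/\Z\to S$. So $tc$ has finite order if and only if the class of $t$ is torsion. This proves the first statement. If $G$ is connected, then so is $L$, and $\Omega_c$ is the group of Weyl elements fixed by $c$. Their Tits representatives commute with $c$, so the action is linear.
\end{proof}

\section{Applications}\label{sec:app}

We return to a $p$-adic field $F$.

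\subsection{Newton points and their centralizers}

\begin{pro}\label{pro:newt}
Let $H$ be a connected reductive $F$-group. The image of $\bar Y(H)\to Z(H)^\vee$ is the annihilator of the restrictions of the characters in $X^*(H)^\Gamma$. The kernel is $\pi_1(H)_{\Gamma,\tor}$.
\end{pro}
\begin{proof}
The kernel is the torsion subgroup of $Y/(Q^\vee+IY)=\pi_1(H)_\Gamma$. The annihilator of $Q^\vee+IY$ in $X^*(T)$ is $X_0=X^*(H)^\Gamma$. So $\lambda\in Y_H$ is torsion modulo $Q^\vee+IY$ if and only if $\langle X_0,\lambda\rangle=0$. Since $X^*(T)/X_0$ is torsion-free, the map $Y\to\Hom(X_0,\Z)$ is surjective. A class in $Y_H/Y$ therefore has such a representative if and only if it pairs integrally with $X_0$.
\end{proof}

Combining this with Theorem \ref{thm:main}, we obtain the image of the Newton map.

\begin{cor}
\begin{enumerate}
\item The Newton points of the morphisms with support $(D,\rho)$ are the generic elements of $D^\vee$ of the form $\nu_{z_\rho}+\nu$, where $\nu\in Z(H)^\vee$ annihilates $X^*(H_\rho)^\Gamma$. Each belongs to exactly $|\pi_1(H_\rho)_{\Gamma,\tor}|$ elements of $\bar Y(H_\rho)^\gen$.
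\item Let $G$ be connected and reductive, and let $H\subset G$ be a connected reductive $F$-subgroup that contains a maximal $F$-torus $T$ of $G$. Then $H=Z_G(z(u))^\circ$ for some $z\in Z^1(W,H)$ if and only if there is a homomorphism $X^*(T)\to\Q/\Z$ that vanishes on the roots of $H$ and on $X^*(H)^\Gamma$, but on no $\Gamma$-orbit of the other roots of $G$.
\end{enumerate}
\end{cor}
\begin{proof}
The first part is immediate. In the second part, such a cocycle $z$ is necessarily basic for $H$. Its possible Newton points are given by Proposition \ref{pro:newt}, and Fact \ref{fct:u}(1) determines the roots of their centralizers.
\end{proof}

\subsection{The existence of non-toral classes}

The groups in the next theorem are those that have no torsion primes in the sense of \cite{Ste75}. Other groups are known to contain non-toral finite commutative subgroups. The issue is to realize one of these as the image of a Newton point over the given field.

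\begin{thm}\label{thm:nontoral}
Let $G$ be an inner form of a split connected reductive $F$-group. All classes in $H^1(W,G)$ are toral if and only if $G_\der$ is isomorphic over $\bar F$ to a product of groups $\SL_n$ and $\Sp_{2n}$.
\end{thm}
\begin{proof}
Commuting semisimple elements of $\SL_n$ or $\Sp_{2n}$ can be diagonalized in a common basis, symplectic in the second case. Since $G=Z(G)^\circ G_\der$, the condition is sufficient.

Assume now that the condition fails. By Lemma \ref{lem:red} we may take $G$ to be split. We will construct a finite commutative $F$-group $V$ and an $F$-homomorphism from $V$ to an inner form of $G$, such that
\begin{itemize}
\item the image of $V$ lies in no torus;
\item $X^*(V)$ is a direct sum of pairwise non-isomorphic non-trivial irreducible $\Gamma$-modules.
\end{itemize}
This suffices. Indeed, an element of $V^\vee$ that is non-zero on each summand defines a surjection $f:u\to V$. Local duality gives $H^2(F,V)=0$. So $f$ extends to a cocycle by Fact \ref{fct:u}, and Lemma \ref{lem:red} transfers the resulting non-toral class to $G$. Below we use that the preimage in $G_\sco$ of a maximal torus of $G$ is a maximal torus.

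\emph{Case 1: $G_\sco$ has a simple factor that is not $\SL_n$ or $\Sp_{2n}$.} Consider the Cayley algebra over $F$ with standard basis $1,e_1,\dots,e_7$, indexed so that $\gamma:e_i\mapsto e_{i+1}$ is an automorphism of order $7$. The automorphisms that are diagonal in this basis form a group $V\cong(\Z/2)^3$. The $e_i$ span the eigenlines of its seven non-trivial characters, and $\gamma$ permutes these cyclically. Twist by an unramified surjection $\Gamma\to\langle\gamma\rangle$. Every form of $G_2$ over $F$ is split \cite{Kne65}. We thus obtain an $F$-subgroup $V$ of the split group $G_2$, with $X^*(V)$ irreducible and non-trivial.

The given simple factor contains $G_2$ over $F$, through one of the standard chains
\[G_2\subset\Spin_7\subset\Spin_n,\qquad G_2\subset\Spin_8\subset F_4\subset E_6\subset E_7\subset E_8.\]
As a $G_2$-module, its Lie algebra is a sum of trivial representations, copies of the $7$-dimensional representation, and the adjoint representation. The group $V$ has no fixed vector in the $7$-dimensional representation. It also has none in the exterior square of that representation, which contains the adjoint one. So $V$ and $G_2$ have the same connected centralizer in $G_\sco$. If $V$ lay in a maximal torus, then $G_2$ would centralize that torus, which is absurd.

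\emph{Case 2: $G_\sco=\prod G_i$ is a product of groups $\SL_n$ and $\Sp_{2n}$, and $G_\sco\to G$ is not injective.} Choose a prime $\ell$ and an $F$-embedding $j=(j_i)$ of $\mu_\ell$ into the kernel. We first construct a finite Heisenberg $F$-group $P$ of order $\ell^3$ with center $\mu_\ell$. We then put $V=P/\mu_\ell$. The commutator pairing identifies $X^*(V)$ with $V$.

For $\ell=2$, take the quaternion group with an unramified action of order $3$. For odd $\ell$, let $\eta:\Gamma\to\mathbb F_\ell^\times$ be the cyclotomic character. We choose a two-dimensional representation $V$ over $\mathbb F_\ell$ with determinant $\eta$, as follows.
\begin{itemize}
\item If $\eta$ is unramified, take $V=\mathbb F_{\ell^2}$, and let Frobenius act by an element outside $\mathbb F_\ell$ whose norm is $\eta(\mathrm{Fr})$. There is one, since the fiber of the norm has $\ell+1>2$ elements.
\item If $\eta$ is ramified, take $V=\chi\oplus\chi\eta$, with $\chi$ the unramified quadratic character.
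\end{itemize}
Fix an isomorphism $e:\wedge^2V\to\mu_\ell$ of $\Gamma$-modules. Let $P=V\times\mu_\ell$, with the product $(v,s)(v',s')=(v+v',ss'e(v\wedge v'))$. In all cases $X^*(V)$ has the required form.

Suppose that $j_i\ne1$. There is a diagonal embedding $\SL_\ell\to G_i$ that identifies the center of $\SL_\ell$ with $Z(G_i)[\ell]$, so $j_i$ can be viewed as a faithful character of $\mu_\ell$. Let $r_i:P\to\SL_\ell$ be the unique irreducible representation with this central character. As $j_i$ is defined over $F$, every Galois conjugate of $r_i$ is conjugate to $r_i$, by a unique element of $\PGL_\ell$. These elements form a Galois cocycle, and $r_i$ is defined over $F$ for the corresponding inner twist. If $j_i=1$, put $r_i=1$.

Twisting $G$ by the images of these cocycles, we obtain an inner form $G'$ and an $F$-homomorphism $r:P\to G'_\sco$ that extends $j$. It descends to $V\to G'$. The image of $V$ lies in no torus, because $r(P)$ is not commutative.
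\end{proof}

\subsection{Two examples}

Let $G=\PGL_2$. We identify $Y$ with $\Z$, so that the positive coroot is $2$. Theorem \ref{thm:toral} gives two basic classes. It also gives one further toral class for each pair consisting of a quadratic extension of $F$ and a rational number $\lambda$ with $0<\lambda<1$.

For the non-toral classes we replace $G$ by its inner form $\mathrm{SO}_3$, taken with respect to the sum of three squares. Up to conjugacy, the only non-toral saturated subgroup is the diagonal Klein four-group $V$. We have $H=1$ and $\Pi^+=S_4\times\Gamma$, with $S_4=V\rtimes S_3$. So $\bar\rho$ is a homomorphism $\Gamma\to S_3$, and $e(\bar\rho)=0$. By Fact \ref{fct:gal} we need a surjective $f:u\to V$ with $f(\xi)=0$.

If $V$ is reducible, it has the quotient $\mu_2$, and the last statement of Fact \ref{fct:u} shows that $f(\xi)\ne0$ for every surjective $f$. Hence $V$ is irreducible, and $\bar\rho$ corresponds to a cubic field $E$. Then $H^0(F,V)=H^2(F,V)=0$, and the local Euler characteristic formula gives $|H^1(F,V)|=|4|_F^{-1}$. All three non-zero elements of $\Hom_F(u,V)$ occur. The centralizer of $\bar\rho$ in $S_3$ is isomorphic to $\mathrm{Aut}(E/F)$ and permutes them freely. Since $E$ has $3/|\mathrm{Aut}(E/F)|$ conjugates in $\bar F$, we obtain the following count.

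\begin{pro}
The number of conjugacy classes of non-toral Newton points for $\PGL_2$ equals the number of cubic extensions of $F$ inside $\bar F$. Each of them is the Newton point of exactly $|4|_F^{-1}$ classes. This number is $1$ for $p\neq2$ and $4^{[F:\Q_2]}$ for $p=2$.
\end{pro}

The second example shows that Theorem \ref{thm:nontoral} does not extend to all quasi-split groups. Let $E/F$ be a cubic field extension. Let $G$ be the quotient of $\mathrm{Res}_{E/F}\SL_2$ by the kernel $\mu$ of the norm map $\mathrm{Res}_{E/F}\mu_2\to\mu_2$. Then $G$ is not simply connected, but we claim that all of its classes are toral.

Suppose that $z$ is not toral. Commutators of lifts of elements of $z(u)$ give a non-zero $\Gamma$-equivariant alternating map $u\times u\to\mu$. Written additively, its three components satisfy $\beta_1+\beta_2+\beta_3=0$. They are permuted transitively by $\Gamma$, so they are all non-zero, and hence distinct. The image of $u$ in the $i$-th geometric factor $\PGL_2$ is thus a Klein four-group. Its characters form a plane $U_i\subset X^*(u)[2]$, and $\beta_i$ generates $\wedge^2U_i$.

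As $\beta_1+\beta_2$ has rank $2$, the planes $U_1$ and $U_2$ meet in a line, and this line lies in $U_3$. Its generator $y$ is therefore $\Gamma$-invariant. By Fact \ref{fct:u}, the class $y(\xi)\in H^2(F,\mu_2)$ is non-zero, and it remains non-zero over the odd degree extension $E$.

On the other hand, restrict $z$ to the preimage of $\mathrm{Gal}(\bar F/E)$ in $W$ and project to the factor $\PGL_2$ defined over $E$. After twisting by a Galois cocycle and conjugating, we get a homomorphism to $V\rtimes S_3$. Its restriction $f_1:u\to V$ therefore satisfies $f_1(\xi)=0$ in $H^2(E,V)$. Since $y$ factors through $f_1$, this is a contradiction.

\end{document}
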